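\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Countable Engel sinks of fixed points]{On countable Engel sinks of fixed points\\[3pt] in profinite groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of a group $G$ is an Engel sink of $g\in G$ if every orbit of the map $x\mapsto [x,g]$ eventually stays in it. Khukhro and Shumyatsky proved that a profinite group $G$ is finite-by-(locally nilpotent) if an elementary abelian group of order $q^2$ acts on it coprimely and the fixed points of each non-identity element have countable Engel sinks. We give a short proof. It is shown by elementary means that if the elements of a closed subgroup of any profinite group have countable Engel sinks, then they all become Engel elements modulo one finite normal subgroup. This reduces the theorem at once to the earlier result on Engel fixed points, on which the original proof also relies.
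\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime, and let an elementary abelian group $A$ of order $q^2$ act on a profinite group $G$ by continuous automorphisms. The action is \emph{coprime} if $G$ is an inverse limit of finite groups of order prime to $q$. In this situation the structure of $G$ is largely governed by the centralizers $C_G(a)$, where $a$ runs over $A^\#=A\setminus\{1\}$.

An example is provided by Engel conditions. We write $[x,g]=x^{-1}x^g$, and put $[x,\,{}_0g]=x$ and $[x,\,{}_{n+1}g]=[[x,\,{}_ng],g]$. An element $g$ is \emph{Engel} in $G$ if for each $x\in G$ some commutator $[x,\,{}_ng]$ is trivial. Wilson and Zelmanov \cite[Theorem~5]{wz} showed that a profinite group consisting of Engel elements is locally nilpotent. The version with automorphisms is due to Acciarri, Shumyatsky, and Silveira.

\begin{theorem}[{\cite[Theorem~B2]{ass}}]\label{t-engel}
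Let an elementary abelian group $A$ of order $q^2$ act coprimely on a profinite group $G$. If $C_G(a)$ consists of Engel elements of $G$ for each $a\in A^\#$, then $G$ is locally nilpotent.
\end{theorem}

Khukhro and Shumyatsky weakened the Engel condition as follows.

\begin{definition*}
A subset $\mathscr E(g)$ of a group $G$ is an \emph{Engel sink} of $g\in G$ if, for each $x\in G$, we have $[x,\,{}_ng]\in\mathscr E(g)$ for all but finitely many $n$.
\end{definition*}

They proved that a compact group is finite-by-(locally nilpotent) if all its elements have finite \cite{ks18}, or merely countable \cite{ks21}, Engel sinks. (Finite sets are regarded as countable.) They then obtained the corresponding extension of Theorem~\ref{t-engel}.

\begin{theorem}[{\cite[Theorem~1.3]{ks22}}]\label{t-main}
Let an elementary abelian group $A$ of order $q^2$, where $q$ is a prime, act coprimely on a profinite group $G$. If all elements of the centralizers $C_G(a)$, $a\in A^\#$, have countable Engel sinks in $G$, then $G/N$ is locally nilpotent for some finite normal subgroup $N$ of $G$.
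\end{theorem}

Our aim is a short proof of Theorem~\ref{t-main}. The proof in \cite{ks22} takes Theorem~\ref{t-engel} as known, and so does ours. In addition, the proof in \cite{ks22} uses the main theorem of \cite{ks21}, further applications of the theorems of Zelmanov and of Bahturin--Zaicev on Lie algebras, Lazard's theory of $p$-adic analytic groups, an analysis of the Baker--Campbell--Hausdorff formula, and a solubility theorem of Ward. We replace all of these additional tools with the following statement, in which there are no automorphisms.

\begin{theorem}\label{t-red}
Let $C$ be a closed subgroup of a profinite group $G$. If all elements of $C$ have countable Engel sinks in $G$, then $G$ has a finite normal subgroup $W$ such that $CW/W$ consists of Engel elements of $G/W$.
\end{theorem}

Theorem~\ref{t-red} is proved from three textbook theorems, those of Baire, Baer, and Schur. We study the iterates of the map $x\mapsto[x,g]$ for a single element $g$ with a countable Engel sink. The underlying observation is that if $[u,g]$ centralizes a $g$-invariant subgroup $K$, then conjugation by $u$ carries orbits lying in $K$ to orbits. Since there are few orbits, many such conjugations must fix them. In \S\,\ref{s-fit} this is used to show that $g$ is Engel if it lies in the Fitting subgroup. In \S\,\ref{s-arb} it is used to show that $g$ always lies in the Fitting subgroup modulo a finite normal subgroup. In \S\,\ref{s-prof} we choose one finite subgroup that serves for all $g\in C$ and deduce Theorem~\ref{t-main}.

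To our knowledge, Theorem~\ref{t-red} and the results of \S\S\,\ref{s-fit},~\ref{s-arb} are new. The closest earlier result to \S\,\ref{s-fit} is \cite[Proposition~3.1]{ks22}, which covers finitely generated uniformly powerful pro-$p$ groups. The subject of \S\,\ref{s-arb} has a counterpart for finite groups, where the sink of a single element was studied by Guralnick and Tracey \cite{gt}, and where Khukhro and Shumyatsky \cite{ks26} used the classification of finite simple groups to bound the order of the subgroup it generates in terms of its cardinality. None of these results is needed here. Several auxiliary arguments are adapted from \cite{ks18,ks21}; we point them out where they occur and give them in full.

\section{Preliminaries}

Here we fix notation, state the standard facts that we need, and introduce the limit set of an element.

Throughout, $G$ is a profinite group, subgroups are closed, and generation is topological. The \emph{Fitting subgroup} $F(G)$ is the largest normal pronilpotent subgroup of $G$. It consists of the elements $g$ such that $gN\in F(G/N)$ for all open normal subgroups $N$. We shall often use the fact that a continuous map between compact Hausdorff spaces preserves intersections of descending chains of closed sets.

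\begin{theorem}\label{t-std}\leavevmode
\begin{itemize}
\item[\rm (a)] {\rm (Baire; see \cite[Ch.~6, Theorem~34]{kel})} In any countable covering of a non-empty compact Hausdorff space by closed sets, some member has an interior point. In particular, a non-empty countable compact Hausdorff space has an isolated point, and a countable profinite group is finite.
\item[\rm (b)] {\rm (Baer; see \cite[12.3.7]{rob})} The Engel elements of a finite group are exactly the elements of its Fitting subgroup.
\item[\rm (c)] {\rm (Schur; see \cite[10.1.4]{rob})} A group whose centre has finite index has finite derived subgroup.
\end{itemize}
\end{theorem}

\begin{lemma}[{see \cite[Proposition~2.3.16]{rz}}]\label{l-cover}
If a finite group $\langle a\rangle$ acts coprimely on $G$ and $N$ is an $a$-invariant normal subgroup, then $C_{G/N}(a)=C_G(a)N/N$.
\end{lemma}

Once an element $g\in G$ is fixed, we write
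$$
\theta(x)=[x,g],\qquad\text{so that}\qquad \theta^n(x)=[x,\,{}_ng].
$$
The map $\theta$ is continuous, commutes with conjugation by $g$, and acts on every $g$-invariant section of $G$. Countability of a sink will be used in just two ways, both of which go back to \cite{ks21}.

\begin{lemma}\label{l-count}
Let $g\in G$ have a countable Engel sink $\mathscr E(g)$.
\begin{itemize}
\item[\rm (a)] If $\psi:M\to G$ is a continuous map defined on a subgroup $M$ of $G$, then for some $l$ the map $\theta^l\circ\psi$ is constant on a non-empty open subset of~$M$.
\item[\rm (b)] If $\theta$ maps a subset $X$ of a $g$-invariant section $S/T$ of $G$ injectively into itself, then $X$ is countable.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply Baire's theorem to the covering of $M$ by the closed sets $\{u\mid\theta^l(\psi(u))=s\}$, where $l\geq 1$ and $s\in\mathscr E(g)$.

(b) Each $x\in X$ satisfies one of the countably many equations $\theta^l(x)=sT$, where $l\geq1$ and $s\in\mathscr E(g)\cap S$. Each equation has at most one solution in~$X$.
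\end{proof}

For any $g\in G$ we define the \emph{limit set}
$$
\Lambda(g)=\Lambda_G(g)=\bigcap_{n\geq 0}\theta^n(G).
$$
This is the intersection of a descending chain of closed sets containing $1$. If $G$ is finite, then $\Lambda(g)=\theta^n(G)$ for all large $n$, and $\Lambda(g)$ is the set of periodic points of~$\theta$.

\begin{lemma}\label{l-lim}
Let $g\in G$.
\begin{itemize}
\item[\rm (a)] If $N$ is a normal subgroup, then the image of $\Lambda(g)$ in $G/N$ is $\Lambda_{G/N}(gN)$.
\item[\rm (b)] The map $\theta$ permutes $\Lambda(g)$. Hence $\Lambda(g)$ is countable if $g$ has a countable Engel sink.
\item[\rm (c)] We have $\Lambda(g)=\{1\}$ if and only if $g\in F(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) and the equality $\theta(\Lambda(g))=\Lambda(g)$ hold because the projection $G\to G/N$ and the map $\theta$ preserve the intersection defining $\Lambda(g)$. Two distinct points of $\Lambda(g)$ become distinct periodic points in some finite quotient, so $\theta$ does not identify them. Together with Lemma~\ref{l-count}(b) this proves~(b). By (a), we have $\Lambda(g)=\{1\}$ exactly when $gN$ is Engel in $G/N$ for all open normal subgroups $N$. Thus (c) follows from Baer's theorem.
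\end{proof}

\section{Elements of the Fitting subgroup}\label{s-fit}

This section is devoted to the following proposition, which applies in particular to pronilpotent groups.

\begin{proposition}\label{p-engel}
An element $g\in F(G)$ that has a countable Engel sink is Engel in $G$.
\end{proposition}

We fix such an element $g$ and an arbitrary $x\in G$, and put
$$
x_n=\theta^n(x),\qquad K_n=\langle x_n^{g^i}\mid i\in\mathbb Z\rangle,\qquad Z_n=Z(K_n).
$$
The subgroups $K_n$ and $Z_n$ are $g$-invariant, and $K_0\geq K_1\geq\cdots$. Since $\Lambda(g)=\{1\}$ by Lemma~\ref{l-lim}(c), compactness shows that for each open normal subgroup $N$ of $G$,
\begin{equation}\label{e-small}
\theta^n(G)\subseteq N,\quad\text{and therefore}\quad K_n\leq N,\quad\text{for all large }n.
\end{equation}

We must show that some $x_n$ is trivial. The next two lemmas compare the centres $Z_n$ with the sets of elements killed by powers of $\theta$. In the first of them, an abelian subgroup is handled as in \cite[\S\,3]{ks21}.

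\begin{lemma}\label{l-centres}
There is $k$ such that $\theta^k(Z_n)=1$ for all $n$.
\end{lemma}

\begin{proof}
For $m\geq n$ we have $Z_m\leq K_n$, so $Z_m$ commutes with $Z_n$. Hence the $Z_n$ generate an abelian $g$-invariant subgroup $Z$, on which $\theta$ is an endomorphism. By Lemma~\ref{l-count}(a), some $\theta^l$ is constant on a non-empty open subset of $Z$, so its kernel is open in $Z$. By \eqref{e-small} this kernel contains $\theta^m(Z)$ for some $m$. We take $k=l+m$.
\end{proof}

\begin{lemma}\label{l-central}
For each $j\geq0$ there is $n$ such that all elements $u\in K_n$ with $\theta^j(u)=1$ lie in $Z_n$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial. Suppose that $n$ has the required property for $j$, and let
$$
M=\{u\in K_n\mid [u,g]\in Z_n\}.
$$
This is a $g$-invariant subgroup, being the inverse image of $C_{K_n/Z_n}(g)$. For $u\in M$, the automorphisms of $K_n$ induced by $u$ and $g$ commute, whence
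$$
\theta^l(x_n^u)=x_{n+l}^u\qquad\text{for all }l.
$$
By Lemma~\ref{l-count}(a) with $\psi(u)=x_n^u$, for some $l$ the map $u\mapsto x_{n+l}^u$ is constant on a non-empty open subset of $M$. Then $C_M(x_{n+l})$ is open in $M$, and so contains $M\cap N$ for an open normal subgroup $N$ of $G$. Being $g$-invariant, $M\cap N$ centralizes $K_{n+l}$. Using \eqref{e-small}, choose $m\geq n+l$ such that $K_m\leq N$. Then
$$
M\cap K_m\leq Z_m.
$$
If now $u\in K_m$ and $\theta^{j+1}(u)=1$, then $\theta(u)\in Z_n$ by the choice of $n$. This means that $u\in M$, and so $u\in Z_m$. Thus $m$ has the required property for $j+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-engel}]
Take $k$ from Lemma~\ref{l-centres}, and then $n$ from Lemma~\ref{l-central} for $j=k+1$. If $u\in K_n$ and $[u,g]\in Z_n$, then $\theta^{k+1}(u)=1$, so that $u\in Z_n$. In other words, $g$ has no non-trivial fixed points in $K_n/Z_n$. Since $[u,g]=[v,g]$ only when $g$ fixes $vu^{-1}$, the map $\theta$ is injective on $K_n/Z_n$. By Lemma~\ref{l-count}(b) this profinite group is countable, and therefore finite. Thus $Z_n$ is open in $K_n$, and $x_m\in Z_n$ for some $m$ by \eqref{e-small}. Then $x_{m+k}=1$.
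\end{proof}

\section{Arbitrary elements}\label{s-arb}

We now drop the assumption $g\in F(G)$.

\begin{proposition}\label{p-finite}
If $g\in G$ has a countable Engel sink, then $\Lambda(g)$ is contained in a finite normal subgroup of $G$.
\end{proposition}

The proof rests on a property of isolated points of limit sets, for which no countability is required.

\begin{lemma}\label{l-isol}
Let $g,s\in G$, and let $N$ be an open normal subgroup such that $Ns\cap\Lambda(g)=\{s\}$. Then $N$ centralizes $s$, and $N\cap\Lambda(g)=\{1\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-lim}(a) the hypothesis passes to $G/T$ for all open normal subgroups $T\leq N$, and it suffices to prove the conclusions in these quotients. So let $G$ be finite. Then $s$ is the only periodic point of $\theta$ in $Ns$. Put
$$
K=\langle s^{g^i}\mid i\in\mathbb Z\rangle\qquad\text{and}\qquad D=C_N(K).
$$
We first show that
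\begin{equation}\label{e-back}
u\in N\ \text{ and }\ [u,g]\in D\quad\Longrightarrow\quad u\in D.
\end{equation}
For such $u$, the element $g^u=g[g,u]$ acts on $K$ in the same way as $g$. Hence
$$
\theta(uyu^{-1})=u[y,g^u]u^{-1}=u\,\theta(y)\,u^{-1}\qquad\text{for all }y\in K.
$$
Each generator $t=s^{g^i}$ of $K$ is the only periodic point in its coset $Nt$. By the last formula $utu^{-1}$ is also periodic, and it lies in $Nt$. Therefore $utu^{-1}=t$, which proves \eqref{e-back}.

Now let $u\in N$ be arbitrary, and put $s_i=\theta^i(s)\in K$. The identity $[vw,g]=[v,g]^w[w,g]$ gives
$$
\theta^i(us)=u_is_i,\qquad\text{where}\quad u_0=u\quad\text{and}\quad u_{i+1}=[u_i,g]^{s_i}\in N.
$$
If $l$ is a large multiple of the period of $s$, then $\theta^l(us)=u_ls$ is a periodic point in $Ns$. Hence $u_l=1\in D$. We now go backwards. If $u_{i+1}\in D$, then $u_{i+1}$ commutes with $s_i$, so that $[u_i,g]=u_{i+1}$, and $u_i\in D$ by \eqref{e-back}. After $l$ steps we obtain $u\in D$ and $\theta^l(u)=u_l=1$. Thus $u$ centralizes $s$, and $u$ is periodic only if $u=1$.
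\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-finite}]
The compact set $\Lambda=\Lambda(g)$ is countable by Lemma~\ref{l-lim}(b). By Baire's theorem, each non-empty open-and-closed subset of $\Lambda$ contains an isolated point of $\Lambda$. In particular, Lemma~\ref{l-isol} provides an open normal subgroup $N$ with $N\cap\Lambda=\{1\}$. Choose isolated points $t_1,\dots,t_r$ of $\Lambda$, one in each coset of $N$ that meets $\Lambda$. By Lemma~\ref{l-isol} their centralizers are open. So they have finitely many conjugates, and these generate a normal subgroup $W$ whose centralizer is open.

We claim that $\Lambda\subseteq W$. By construction $\Lambda\subseteq NW$, whence
$$
\Lambda=\theta^n(\Lambda)\subseteq\theta^n(N)W\qquad\text{for all }n.
$$
The closed sets $\theta^n(N)$ form a descending chain with intersection contained in $N\cap\Lambda=\{1\}$. Hence their images in $G/W$ also have trivial intersection, and the claim follows.

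It remains to see that $W$ is finite. Its derived subgroup $W'$ is finite by Schur's theorem. In view of Lemma~\ref{l-lim}(a) we may pass to $G/W'$ and assume that $W$ is abelian. Then $\theta$ is an endomorphism of $W$, and the inclusions $\Lambda=\theta^n(\Lambda)\subseteq\theta^n(W)\subseteq\theta^n(G)$ show that $\Lambda=\bigcap_n\theta^n(W)$ is a closed subgroup. Being countable, it is finite, so the $t_i$ have finite orders. The abelian group $W$ is thus generated by finitely many elements of finite order, and is finite.
\end{proof}

\begin{remark}
It follows that in a profinite group any element $g$ with a countable Engel sink has a finite one. Indeed, for $W$ as above, $gW\in F(G/W)$ by Lemma~\ref{l-lim}, so $W$ is an Engel sink of $g$ by Proposition~\ref{p-engel}.
\end{remark}

\section{Subgroups and automorphisms}\label{s-prof}

The passage from one element to a subgroup requires one more lemma. The idea of applying Baire's theorem to the sizes of sinks, and Baer's theorem to subgroups of the form $N\langle g\rangle$, comes from \cite[\S\,4]{ks18}.

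\begin{lemma}\label{l-open}
If $C$ is a subgroup of $G$ such that $\Lambda(g)$ is finite for all $g\in C$, then $C\cap F(G)$ is open in $C$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-lim}(a), the image of $\Lambda(g)$ in a finite quotient $G/N$ depends only on the coset $gN$. An inequality $|\Lambda(g)|>m$ is visible in some such quotient, and so persists in a neighbourhood of $g$. Thus the sets $\{g\in C\mid |\Lambda(g)|\leq m\}$ are closed. By Baire's theorem, $|\Lambda(g)|$ is bounded on a non-empty open subset $U$ of $C$. Choose $g\in U$ with $|\Lambda(g)|$ as large as possible, and an open normal subgroup $N$ of $G$ such that $g(C\cap N)\subseteq U$ and $\Lambda(g)$ maps injectively into $G/N$. Put $H=N\langle g\rangle$.

Let $h\in g(C\cap N)$. The sets $\Lambda(h)$ and $\Lambda(g)$ have the same image in $G/N$, while $|\Lambda(h)|\leq|\Lambda(g)|$. Hence $\Lambda(h)$ also maps injectively into $G/N$. As $H/N$ is abelian, we obtain
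$$
\Lambda_H(h)\subseteq N\cap\Lambda(h)=\{1\},
$$
and $h\in F(H)$ by Lemma~\ref{l-lim}(c). So the subgroup $F(H)$ contains the whole coset $g(C\cap N)$, and therefore
$$
C\cap N\leq F(H)\cap N\leq F(N)\leq F(G),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-red}]
By Proposition~\ref{p-finite} and Lemma~\ref{l-open}, the subgroup $C\cap F(G)$ has a finite transversal $g_1,\dots,g_r$ in $C$. By Proposition~\ref{p-finite} each $\Lambda(g_i)$ lies in a finite normal subgroup of $G$; let $W$ be the product of these $r$ subgroups. Then $F(G/W)$ contains the elements $g_iW$ by Lemma~\ref{l-lim}. It also contains the image of $F(G)$, and hence all of $CW/W$. The elements of $CW/W$ have countable Engel sinks in $G/W$, so they are Engel by Proposition~\ref{p-engel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
For $a\in A^\#$, let $W_a$ be the finite normal subgroup given by Theorem~\ref{t-red} for $C=C_G(a)$. The product $N$ of the subgroups $W_a^b$, where $a\in A^\#$ and $b\in A$, is finite, normal, and $A$-invariant. By Lemma~\ref{l-cover} we have $C_{G/N}(a)=C_G(a)N/N$, and this subgroup consists of Engel elements of $G/N$ for each $a\in A^\#$. Hence $G/N$ is locally nilpotent by Theorem~\ref{t-engel}.
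\end{proof}

\begin{remark}
In the same way, Theorem~\ref{t-red} with $C=G$ derives the profinite case of the main theorem of \cite{ks21} directly from the Wilson--Zelmanov theorem.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ass} C. Acciarri, P. Shumyatsky, and D. S. Silveira, On groups with automorphisms whose fixed points are Engel, \textit{Ann. Mat. Pura Appl.} \textbf{197} (2018), 307--316.

\bibitem{gt} R. M. Guralnick and G. Tracey, On the generalized Fitting height and insoluble length of finite groups, arXiv:1910.04692.

\bibitem{kel} J. L. Kelley, \textit{General topology}, Grad. Texts in Math., vol.~27, Springer, New York, 1975.

\bibitem{ks18} E. I. Khukhro and P. Shumyatsky, Almost Engel compact groups, \textit{J.~Algebra} \textbf{500} (2018), 439--456.

\bibitem{ks21} E. I. Khukhro and P. Shumyatsky, Compact groups with countable Engel sinks, \textit{Bull. Math. Sci.} \textbf{11}, no.~3 (2021), 2050015.

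\bibitem{ks22} E. I. Khukhro and P. Shumyatsky, On profinite groups with automorphisms whose fixed points have countable Engel sinks, \textit{Israel J. Math.} \textbf{247} (2022); arXiv:2006.05959.

\bibitem{ks26} E. I. Khukhro and P. Shumyatsky, On finite groups containing an element whose Engel sink is small, preprint, 2026, arXiv:2605.08607.

\bibitem{rz} L. Ribes and P. Zalesskii, \textit{Profinite groups}, 2nd ed., Springer, Berlin, 2010.

\bibitem{rob} D. J. S. Robinson, \textit{A course in the theory of groups}, 2nd ed., Springer, New York, 1996.

\bibitem{wz} J. S. Wilson and E. I. Zelmanov, Identities for Lie algebras of pro-$p$ groups, \textit{J.~Pure Appl. Algebra} \textbf{81}, no.~1 (1992), 103--109.

\end{thebibliography}

\end{document}
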